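\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate,array}
\renewcommand{\baselinestretch}{1.1}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\f}[1]{\langle #1\rangle}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcolumntype{R}[1]{>{\raggedright\arraybackslash}p{#1}}

\begin{document}

\title[Diagonal odd-regular ternary forms by hand]{Diagonal odd-regular ternary quadratic forms by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M. Kim proved that at most 147 primitive positive diagonal ternary quadratic forms represent all the odd positive integers that they represent locally, and that 141 of the candidates do so.
We give an elementary proof of both statements which needs no computer search.
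\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By a \textit{form} we mean a diagonal ternary quadratic form
$$
f=\f{a,b,c}=ax^2+by^2+cz^2,
$$
where $a,b,c$ are positive integers with $\gcd(a,b,c)=1$, taken in any order.
It is \textit{regular} if it represents each positive integer that it represents over every $\z_p$, and \textit{odd-regular} if this holds for the odd positive integers.

The 102 regular forms were tabulated by Jones and Pall \cite{JP}.
He \cite{H} has simplified part of the underlying argument of Dickson and Jones by means of inequalities for inert primes.
For ternary forms that need not be diagonal, finiteness is due to Watson \cite{W} and the list of candidates to Jagy, Kaplansky and Schiemann \cite{JKS}.
Oh \cite{O2} extended the finiteness theorem to regularity on an arithmetic progression.

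Kim \cite{K} proved that there are at most 147 odd-regular forms and that all but six of his candidates are odd-regular.
He first reduces to the so-called stable forms and shows by a sieve that such a form has at most 20 odd anisotropic primes.
He lowers this bound in stages, using machine counts of the primes represented by binary forms, until a computer search is possible.
Further searches deal with the unstable forms.
Odd-regularity is then proved by computing genera and applying a method of Oh \cite{O1}.

In this article we give a simpler proof of the whole result (Theorems \ref{thmmain} and \ref{thmregular}).
The main new step is Lemma \ref{lemkey}, an application of the Chinese remainder theorem.
It shows at once that \textit{every anisotropic prime of a stable odd-regular form is at most $17$}, so the number of such primes never has to be estimated.
What remains is to test small integers, in the manner of Dickson and Jones, and all the tests are written out below.
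For odd-regularity we compute no genus: the 39 forms concerned are obtained from regular forms by elementary identities.
The only nontrivial result that we quote is the regularity of the forms of Jones and Pall, and the bound 147 does not depend on it.

We keep the outline of \cite{K} and \cite{KO}, namely descent to stable forms by Watson's transformations followed by ascent.
The scarcity of small values of a form of rank one modulo $p$, on which Lemma \ref{lemkey} rests, is also used in \cite[Lemma 5.1]{K}, though only after the other anisotropic primes are known.
The identities for $x^2+3y^2$ and $x^2+5y^2$ that we use are classical; see \cite{Ka,WS} for arguments of this kind.

An odd positive integer is \textit{eligible} for $f$ if $f$ represents it over every $\z_p$.
We say that $f$ \textit{misses} $n$ if $n$ is eligible for $f$ but is not represented by $f$.
The set of odd residues modulo 8 taken by $f$ is denoted by $A=A(f)$, and $n\in A$ means that the residue of $n$ lies in $A$.
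We write $\f{u,v}$ for $ux^2+vy^2$.
The letters $p$ and $q$ denote odd primes.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stability and flips}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

If $u$ is the only odd coefficient of $f=\f{u,v,w}$, then
$$
A=\{u,\ u+v,\ u+w,\ u+v+w\}.
$$
If two coefficients are odd and the third is $2$ modulo 4, then $A=\{1,3,5,7\}$.
In the remaining cases $A$ consists of $\alpha$ and $\alpha+4$ for each odd coefficient $\alpha$, together with $u+v+w$ if $uvw$ is odd.
Eligibility will always be checked with this description and the following standard consequence of Hensel's lemma.

\begin{lem}\label{lemlocal}
An odd integer $n$ is represented by $f=\f{u,v,w}$ over $\z_2$ if and only if $n\in A$.
It is represented over $\z_p$ in each of the following cases:
\begin{enumerate}[(i)]
\item $p\nmid uvw$, or $\leg{-uv}{p}=1$;
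\item $p\nmid nuv$;
\item $n/w$ is a $p$-adic unit and a square modulo $p$.
\end{enumerate}
\end{lem}

\begin{proof}
A unit is a square in $\z_2$ if it is $1$ modulo 8, and in $\z_p$ if it is a square modulo $p$.
This gives the first statement and (iii).
In cases (i) and (ii) the congruence $f\equiv n\Mod p$ has a nonsingular solution, which lifts.
\end{proof}

The \textit{type} of $f$ at $p$ is the triple $(0,r,s)$, $r\le s$, of $p$-adic valuations of its coefficients.
As in \cite{K}, $f$ is \textit{$p$-stable} if it can be written as $\f{u,v,w}$ with $p\nmid uv$ and either $p^2\nmid w$ or $\leg{-uv}{p}=1$.
It is \textit{stable} if it is $p$-stable for all $p$.
Let $T=T(f)$ be the set of $p$ for which we can write
$$
f=\f{u,v,pw},\qquad p\nmid uvw,\qquad \leg{-uv}{p}=-1.
$$
For a stable form these are the odd anisotropic primes.
If $f$ is $p$-stable, then by Lemma \ref{lemlocal} it represents $n$ over $\z_p$, except possibly when $p\in T$ and $p\mid n$.

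Suppose that $p\in T$ or that $f$ is not $p$-stable.
Multiply the coefficients that are prime to $p$ by $p^2$, and then divide all three by their greatest common divisor $p^k$.
The result is Watson's transform $\lambda_p(f)$.

\begin{lem}\label{lemdescent}
The form $\lambda_p(f)$ is odd-regular if and only if $f$ misses no multiple of $p$.
\end{lem}

\begin{proof}
If $p$ divides a value of $f$, over $\z$ or $\z_p$, then it divides each variable whose coefficient is prime to $p$.
Over either ring, therefore, the multiples of $p$ represented by $f$ are exactly the values of $p^k\lambda_p(f)$.
At all other primes $f$ and $p^k\lambda_p(f)$ are equivalent.
\end{proof}

The transformations $\lambda_p$ commute.
They do not affect the type, stability or membership in $T$ at primes $q\ne p$.
If $f$ is not $p$-stable, then $\lambda_p$ lowers the product of the coefficients.
So every odd-regular form descends to a unique stable form, which is odd-regular.

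If $f=\f{u,v,pw}$ with $p\nmid uvw$, we call $\f{pu,pv,w}$ the \textit{flip} of $f$ at $p$.
A form $g$ of type $(0,1,1)$ is the flip of $\lambda_p(g)$.
For $p\in T(f)$ the flip of $f$ is $\lambda_p(f)$, so it is odd-regular whenever $f$ is.
By the \textit{flips of $f$} we mean the forms obtained by flipping at one or more distinct primes.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Anisotropic primes}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\kappa(e)$ be the least $k$ such that any $k$ consecutive integers include one prime to $e$.
Then $\kappa(1)=1$ and $\kappa(p)=2$.
For odd $e\ge5$ we have $\kappa(e)<e/2$, because $\pm1$ and $(e\pm1)/2$ are prime to $e$.
Put $u^*=u$ for odd $u$ and $u^*=u/2$ for even $u$.

In the next proof we do not try to make a test integer prime to all of $T$.
We make it divisible by those primes of $T$ that do not divide $u$.
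The variable belonging to $u$ is then divisible by them as well, and they cancel from the estimate.

\begin{lem}\label{lemkey}
Let $P\ge5$ be a power of $p$, and let $g=\f{u,Pv,Pw}$ be odd-regular and $q$-stable for all $q\ne p$.
Let $e$ be the product of the primes of $T(g)$ that divide $u$.
Then
\begin{equation}\label{eqkey}
u^*(P-1)^2<16P\kappa(e).
\end{equation}
In particular, $P\le17$.
\end{lem}

\begin{proof}
Let $h$ be the product of the other primes of $T(g)$.
For $q\mid h$ let $c_q$ be the coefficient of $g$ divisible by $q$.
Let $\alpha$ be an odd coefficient of $g$, and put
$$
(\mu,\xi)=\begin{cases}
(8,(P-1)/2)&\text{if $u$ is even},\\
(4,(P-1)/2)&\text{if $u$ and another coefficient are odd},\\
(8,P-2)&\text{if $u$ is the only odd coefficient}.
\end{cases}
$$
The conditions
$$
n\equiv\alpha\Mod\mu,\qquad n\equiv uh^2\xi^2\Mod P,\qquad n\equiv c_q\Mod{q^2}\quad(q\mid h)
$$
define a residue class modulo $\mu Ph^2$, and this modulus is prime to $e$.
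The class therefore contains an integer $n$ prime to $e$ with $0<n<\kappa(e)\mu Ph^2$.
By Lemma \ref{lemlocal}, $n$ is eligible, so $n=ux^2+Pvy^2+Pwz^2$ for some integers $x,y,z$.

Each $q\mid h$ lies in $T(g)$ and divides $n$ but not $u$, so it divides $x$.
Thus $x=hx'$ with $x'\equiv\pm\xi\Mod P$, and in the third case $x'$ is odd.
In all cases $|x'|\ge\xi$.
Hence $uh^2\xi^2\le n$, and
$$
u\xi^2<\mu P\kappa(e).
$$
This gives \eqref{eqkey}; in the third case we use $(P-1)^2\le2(P-2)^2$.
Finally $\kappa(e)\le e\le u^*$, so $(P-1)^2<16P$.
\end{proof}

\begin{prop}\label{propprime}
Let $f$ be stable and odd-regular.
Then every $p\ge11$ in $T$ is itself a coefficient of $f$.
Consequently $f$ represents every prime $p\ge11$ in $A$.
\end{prop}

\begin{proof}
Write $f=\f{pu,v,w}$, suppose that $u>1$, and put $g=\lambda_p(f)=\f{u,pv,pw}$.
By Lemma \ref{lemkey}, all primes of $T$ are at most 17, and $u^*<2\kappa(e)$.
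Since $e\mid u^*$, we get $u^*=e\in\{1,3\}$, and \eqref{eqkey} leaves only
$$
(p,u)=(17,2),\ (11,6),\ (13,2),\ (11,3),\ (11,2).
$$
Note that $g$ cannot represent $n$ if $n\equiv u\xi^2\Mod p$ and $n<u\xi^2$ for some $0<\xi<p/2$.
If such an $n$ is a prime greater than 17, it follows that $n\notin A(g)$.
Also, for $u=2,6$ the set $A(g)$ meets both $\{1,5\}$ and $\{3,7\}$.

For $(17,2)$, the congruences $43\equiv2\cdot8^2$ and $47\equiv2\cdot7^2$ give $3,7\notin A(g)$.
For $(11,6)$, the congruences $41\equiv6\cdot4^2$ and $29\equiv6\cdot5^2$ give $1,5\notin A(g)$.
So these two cases do not occur.

For $(13,2)$, the congruences $19\equiv2\cdot4^2$ and $37\equiv2\cdot5^2$ give $A(g)=\{1,7\}$.
Then $g$ represents $31,41,73$, which forces $\f{v,w}$ to represent $1,3,5$.
No diagonal binary form does so.

For $(11,3)$, the congruence $31\equiv3\cdot5^2$ gives $7\notin A(g)$, so $v$ and $w$ are even.
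Then $g$ misses 59, because $3x^2\equiv59\Mod{11}$ with $x$ odd implies $|x|\ge7$.

For $(11,2)$ we first show that $v$ or $w$ equals 1.
If $5\in A(g)$, this follows because $g$ represents 29.
If $1\in A(g)$, then $17\in T$, since $17\equiv2\cdot5^2$ is not represented by $g$.
By the case $p=17$, a coefficient of $f$ equals 17, so 1 is eligible for $f$ and is represented.
Thus we may write $f=\f{22,1,w}$.
This form represents 17, whether or not $17\in T$.
So $w\in\{1,2,4,8,13,16,17\}$, and $f$ misses 7.

The last assertion follows, since a prime in $A$ is eligible unless it lies in $T$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stable odd-regular forms}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section shows that the stable odd-regular forms are the 53 forms of Table \ref{tablestable}.
In Tables \ref{tablestable} and \ref{tablesquare}, a mark $*$ or $\dag$ indicates a form that is not on the list of Jones and Pall.

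\begin{table}[ht]
\caption{The 53 stable forms $\f{a,b,c}$}\label{tablestable}
\begin{tabular}{|c|l||c|l|}
\hline
$a,b$&$c$&$a,b$&$c$\\
\hline
$1,1$&$1,2,3,4,5,6,8,12,16,21,24$&$2,2$&$3$\\
$1,2$&$2,3,4,5,6,8,10,16,24^*,32$&$2,3$&$8$\\
$1,3$&$4,10$&$2,5$&$6,24^*$\\
$1,4$&$4,5^*,6,8,12,16,21^*,24$&$3,4$&$4,7^*$\\
$1,5$&$8,12^*$&$3,8$&$8$\\
$1,6$&$8^*,16$&$5,6$&$8^*$\\
$1,8$&$8,16,24,32,40,64$&$5,8$&$24$\\
$1,16$&$16,24,48$&&\\
\hline
\end{tabular}
\end{table}

In Lemmas \ref{lem28}--\ref{lemoneodd}, $f$ is a stable odd-regular form.
It represents 1 if $1\in A$, and it represents every prime in $A$ except possibly a prime $3$, $5$ or $7$ that lies in $T$.
If $\f{u,v,w}$ represents $n$ and $\f{u,v}$ does not, then $w$ is one of the numbers $(n-ux^2-vy^2)/z^2$, and in particular $w\le n$.
We describe a deduction from the representability of $n$ by saying that $n$ \textit{gives} it.

\begin{lem}\label{lem28}
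If $f=\f{1,b,c}$ with $b\in\{2,8\}$ and $8\mid c$, then $f$ is in Table \ref{tablestable}.
\end{lem}

\begin{proof}
Neither 65 nor 145 is represented by $\f{1,b}$.
Both are eligible if $5\nmid c$, and one of them is eligible if $5\mid c$, by Lemma \ref{lemlocal}(iii).
Hence $c\le64$ or $c\in\{80,120\}$.
For $c=48,56,80,120$ the form misses $377,161,145,105$, respectively.
The forms $\f{1,2,40}$ and $\f{1,2,64}$ miss 35.
\end{proof}

\begin{lem}
If $1,3\in A$, then $f$ is in Table \ref{tablestable}.
\end{lem}

\begin{proof}
Suppose first that $f$ represents 3, so that it is $\f{1,1,1}$, $\f{1,3,c}$ or $\f{1,2,c}$.
For $\f{1,3,c}$, the prime 11 gives $c\in\{1,2,4,7,8,10,11\}$, and 5 is missed when $c=7,8,11$.
For $\f{1,2,c}$ we may assume $8\nmid c$ by Lemma \ref{lem28}.
If $c\equiv6\Mod8$, then 23 gives $c\in\{6,14,22\}$, and 7 is missed when $c=14,22$.
Otherwise $5\in A$; then 13 gives $c\le13$, and 5 gives $c\le5$ unless $c=10$.

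If $f$ does not represent 3, then $3\in T$, and $f=\f{1,v,w}$ with $v\equiv1\Mod3$ and $w\equiv6\Mod9$.
Now 11 gives $(v,w)=(1,6)$ or $(4,6)$, or else $v\in\{7,10\}$.
In the last case 17 gives $w=6$.
But $\f{1,6,7}$ misses 5 and $\f{1,6,10}$ misses 23.
\end{proof}

\begin{lem}
If $1\in A$ and $3\notin A$, then $f$ is in Table \ref{tablestable}.
\end{lem}

\begin{proof}
Write $f=\f{1,b,c}$.
No coefficient is $3$ modulo 4 or $2$ modulo 8.
If $c\equiv6\Mod8$, then $b\equiv0,6\Mod8$, and 17 gives $b\in\{8,16\}$.
Next 23 gives $c\in\{6,14,22\}$, and 7 is missed when $c=14,22$.
We may therefore assume that $b,c\equiv0,1\Mod4$ and $b\le c$.

\noindent(i) $b\in\{1,4,16\}$.
Neither 33 nor 57 is a sum of two squares, and $11,19\notin T$ by Proposition \ref{propprime}.
In particular $c\ne33,57$.
If $3\mid c$, then $9\nmid c$ and one of $33,57$ is eligible, so $c\in\{12,21,24,48\}$.
If $3\nmid c$, then 33 gives $c\le33$.

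When $b=16$, the prime 13 is not represented, so $5\notin A$ and $8\mid c$.
The only case outside the table is $\f{1,16,32}$, which misses 161.
When $b\in\{1,4\}$ and $c$ is prime to 21, the integer 21 gives $c\le21$.
The cases outside the table are thus $c=13,17,20,28,48$, and these miss $721,201,77,105,21$, respectively.
For example, $721-13z^2$ takes the positive values $721$, $708$, $669$, $604$, $513$, $396$, $253$, $84$, and none of these is a sum of two squares.

\noindent(ii) $b=5$.
Here 13 gives $c\in\{8,9,12,13\}$.
For $c=9$ the form misses 7, and for $c=13$ we have $3\in A$.

\noindent(iii) $b\ge8$, $b\ne16$.
If $5\notin A$, then 8 divides $b$ and $c$; so 17 gives $b=8$, and Lemma \ref{lem28} applies.
If $5\in A$, then $5\in T$ because 5 is not represented.
Since 13 gives $b\le13$, we have $5\mid c$ and $c\ge20$.
Thus $\f{1,b}$ represents both 13 and 17, so $b=13$.
Now 37 gives $c=20$, and $\f{1,13,20}$ misses 41.
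\end{proof}

\begin{lem}
If $1\notin A$ and at least two coefficients are odd, then $f=\f{3,4,7}$.
\end{lem}

\begin{proof}
Every coefficient is $0$ or $3$ modulo 4, and $3,7\in A$.
Since $f$ represents 11, it is $\f{3,8,w}$, $\f{4,7,w}$ or $\f{11,v,w}$.
In the first case 23 gives $w\in\{11,23\}$, and 7 is missed.
In the second case 19 gives $w\in\{3,15,19\}$; the form misses 87 if $w=15$ and 3 if $w=19$.

In the third case $\f{v,w}$ represents one of $8,19$ and one of $12,23$, so $v,w\le23$.
As 7 is represented or lies in $T$, either $f=\f{3,4,11}$, which misses 35, or we may take $v=7$.
As 3 is represented or lies in $T$, we then have $w\in\{3,12,15\}$.
These three forms miss $5,3,1$, respectively.
\end{proof}

\begin{lem}\label{lemoneodd}
If $1\notin A$ and only one coefficient is odd, then $f$ is in Table \ref{tablestable}.
\end{lem}

\begin{proof}
Write $f=\f{u,2s,2t}$.
An odd integer $n<9u$ is represented by $f$ exactly when $\f{s,t}$ represents $(n-u)/2$.
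The primes $11,13,23$ show that $u\in\{3,11,5,13,7,15,23\}$.
Primes $n\equiv u\Mod8$ then leave the following unordered pairs $(s,t)$.
\begin{center}
\begin{tabular}{|c|c|c|R{6cm}|}
\hline
$u$&$n$&$(n-u)/2$&$(s,t)$\\
\hline
3&$11,19$&$4,8$&$(1,1)$, $(1,2)$, $(1,4)$, $(1,7)$, $(1,8)$, $(2,2)$, $(2,4)$, $(4,4)$, $(4,8)$\\
15&$23,31,71$&$4,8,28$&$(1,7)$\\
5&$13,29$&$4,12$&$(1,2)$, $(1,3)$, $(1,8)$, $(1,11)$, $(1,12)$, $(2,4)$, $(3,4)$, $(4,8)$, $(4,12)$\\
\hline
11&$19,59,67$&$4,24,28$&$(1,6)$, $(1,24)$, $(4,6)$, $(4,24)$\\
23&$31,71,79$&$4,24,28$&as for $u=11$\\
\hline
7&$23,31,47$&$8,12,20$&$(2,3)$, $(2,12)$, $(3,5)$, $(3,8)$, $(8,12)$\\
13&$29,37,53$&$8,12,20$&as for $u=7$\\
\hline
\end{tabular}
\end{center}
Discard the forms with $1\in A$.
Of the rest, those with $u=11,23$ miss $u+24$, and those with $u=7,13$ miss $u+48$.
The only others outside Table \ref{tablestable} are
$$
\f{2,3,16},\quad\f{3,4,8},\quad\f{3,8,16},\quad\f{2,5,16},\quad\f{2,5,22},\quad\f{5,8,16},
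$$
which miss $13,23,187,31,3,229$, respectively.
\end{proof}

For the converse we quote the following result.

\begin{thm}[Jones and Pall \cite{JP}]\label{thmJP}
The unmarked forms of Tables \ref{tablestable} and \ref{tablesquare} and their flips, $102$ forms in all, are regular.
\end{thm}

If $x\equiv y\Mod2$, then
$$
x^2+3y^2=\Bigl(\frac{x\pm3y}2\Bigr)^2+3\Bigl(\frac{x\mp y}2\Bigr)^2.
$$
To \textit{turn} $(x,y)$ is to keep it or to replace it by one of the two pairs on the right.
The entries again have equal parity, and the following facts are immediate.
\begin{enumerate}[(a)]
\item A turn can make both entries even.
\item If $3\nmid x$, a turn can make $y$ divisible by 3, and a turn can make it prime to 3.
\end{enumerate}

\begin{prop}\label{propparity}
The following forms are odd-regular:
\begin{enumerate}[(i)]
\item $\f{m,4m,c}$ for $(m,c)=(1,5),(1,9),(1,21),(5,1),(9,1)$;
\item $\f{u,2m,24m}$ and $\f{u,8m,6m}$ for $(u,m)=(1,1),(5,1),(9,1),(1,3)$.
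\end{enumerate}
\end{prop}

\begin{proof}
Let $n$ be eligible.
In (i), $n\equiv1\Mod4$, and $n=mx^2+my^2+cz^2$ because $\f{m,m,c}$ is regular.
Reduction modulo 4 shows that $x$ or $y$ is even.

In (ii), $n=ux^2+2m(y^2+3z^2)$ because $\f{u,2m,6m}$ is regular.
If $y\equiv z\Mod2$, we make both even by (a).
Otherwise $n\equiv u+2m\Mod8$ and $z$ is even, or $n\equiv u+6m\Mod8$ and $y$ is even.
Only the first class is eligible for $\f{u,2m,24m}$, and only the second for $\f{u,8m,6m}$.
\end{proof}

\begin{prop}\label{prop3415}
The form $\f{3,4,15}$ is odd-regular.
\end{prop}

\begin{proof}
Let $n$ be eligible, so that $n\equiv3\Mod4$ and $n\equiv0,1\Mod3$.
The identity $6(r^2+5s^2)=(r+5s)^2+5(r-s)^2$ shows that $2n$ is locally represented by the regular form $\f{1,2,5}$.
So $2n=r^2+2y^2+5s^2$, with $r\equiv s\Mod2$, and
$$
3n=x^2+3y^2+5z^2,\qquad x=\frac{r+5s}2,\quad z=\frac{r-s}2.
$$
We may assume that $z$ is odd.
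For odd $s$ this is a choice of the sign of $s$; for even $s$ it follows from $x\equiv z\Mod2$ and $3n\equiv1\Mod4$.
Hence $x\equiv y\Mod2$.

We claim that we can arrange $x^2+5z^2=9(X^2+5Z^2)$ with $X,Z\in\z$.
This is clear if $3\mid x$.
Otherwise use (b) to make $y^2\equiv n\Mod3$.
Then $x^2\equiv4z^2\Mod9$, so $x\equiv-2z\Mod9$ after a change of sign, and we take $X=(2x-5z)/9$ and $Z=(x+2z)/9$.

Now $n=y^2+3X^2+15Z^2$.
If $y$ is odd, then so is $X$, as $n\equiv3\Mod4$, and a turn of $(y,X)$ makes $y$ even.
\end{proof}

\begin{prop}\label{prop12128}
The form $\f{1,21,28}$ is odd-regular.
\end{prop}

\begin{proof}
Let $n$ be eligible, so that $n\equiv1\Mod4$ and $n\equiv0,1,2,4\Mod7$.
The identity
\begin{equation}\label{eq7}
7(x^2+3y^2)=(2x+3y)^2+3(x-2y)^2
\end{equation}
shows that $n$ is eligible for the regular form $\f{1,1,3}$.
So $n=t^2+x^2+3y^2$.
Since $n\equiv1\Mod4$, we may assume $x\equiv y\Mod2$.

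Suppose that $7\nmid x^2+3y^2$, that is, $x\not\equiv\pm2y\Mod7$.
Then 7 divides one of $x$, $y$, $x\pm y$, $x\pm3y$, so $7\mid xy$ after a turn.
Now use that $n$ and $t^2$ are squares modulo 7.
If $7\mid y$, then $n\equiv x^2$ or $2x^2$; if $7\mid x$, then $n\equiv0$ or $4y^2$.
In each case $n\equiv x^2$ or $n\equiv((x+3y)/2)^2\Mod7$.
After another turn and an exchange of $t$ and $x$, we have $7\mid x^2+3y^2$.

So we may always assume $x\equiv2y\Mod7$.
Then \eqref{eq7} yields $n=t^2+7(X^2+3Y^2)$ with $X=(2x+3y)/7$ and $Y=(x-2y)/7$.
If $X$ is odd, then so is $Y$, as $n\equiv1\Mod4$, and a turn makes $X$ even.
\end{proof}

\begin{thm}\label{thmstable}
The stable odd-regular forms are exactly the $53$ forms of Table \ref{tablestable}.
\end{thm}

\begin{proof}
There are no others by Lemmas \ref{lem28}--\ref{lemoneodd}.
Theorem \ref{thmJP} and Proposition \ref{propparity} cover all entries except $\f{1,5,12}=\lambda_3(\f{3,4,15})$ and $\f{3,4,7}=\lambda_7(\f{1,21,28})$.
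These are odd-regular by Lemma \ref{lemdescent} and the last two propositions.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Odd-regular forms in general}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now show that, up to flips, only the forms of Table \ref{tablesquare} have to be added.
In Lemmas \ref{lem00}--\ref{lem01}, $g$ is an odd-regular form that is $q$-stable for all $q\ne p$ but not $p$-stable, and $(0,r,s)$ is its type at $p$.
Note that no prime greater than 7 divides a coefficient in Table \ref{tablestable} or \ref{tablesquare}.

\begin{table}[ht]
\caption{The 38 further forms}\label{tablesquare}
\begin{tabular}{|c|c|R{9.3cm}|}
\hline
$p$&type&forms\\
\hline
3&$(0,0,2)$&$\f{1,1,9}$, $\f{1,1,36}^*$, $\f{1,4,9}^*$, $\f{1,4,36}$, $\f{1,16,72}^{\dag}$\\
\hline
3&$(0,2,s)$&$\f{1,9,9}$, $\f{1,9,36}^*$, $\f{1,9,108}^{\dag}$\\
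\hline
3&$(0,1,2)$&$\f{1,3,9}$, $\f{1,3,18}$, $\f{1,3,36}$, $\f{2,3,9}$, $\f{2,3,18}$, $\f{2,3,72}^*$, $\f{4,3,36}$, $\f{8,3,72}$,
$\f{1,6,9}$, $\f{1,6,18}$, $\f{1,6,72}^*$, $\f{2,6,9}$, $\f{8,6,9}^*$,
$\f{1,12,9}$, $\f{1,12,36}$, $\f{1,12,45}^*$, $\f{5,12,9}^*$, $\f{1,21,9}$,
$\f{1,24,9}$, $\f{1,24,18}^*$, $\f{1,24,72}$, $\f{1,24,144}^{\dag}$, $\f{2,24,9}^*$, $\f{8,24,9}$, $\f{1,48,144}$\\
\hline
3&$(0,1,3)$&$\f{1,3,54}^{\dag}$, $\f{4,3,27}^*$, $\f{8,3,216}^{\dag}$\\
\hline
5&$(0,1,2)$&$\f{1,5,25}$, $\f{1,5,100}^{\dag}$\\
\hline
\end{tabular}
\end{table}

\begin{lem}\label{lem00}
If $r=0$, then $g$ is in the first row of Table \ref{tablesquare}.
\end{lem}

\begin{proof}
Write $g=\f{u,v,p^2w}$ with $\leg{-uv}{p}=-1$.
By induction on $s$, the form $f=\lambda_p(g)=\f{u,v,w}$ is in Table \ref{tablestable} or in that first row.
The forms $f$ and $g$ have the same set $A$ and the same eligible integers prime to $p$.
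In particular, if $f$ has a coefficient 1, we may take $u=1$.

If $n$ is eligible for $f$, prime to $p$ and not represented by $\f{u,v}$, then
\begin{equation}\label{eqtest}
p^2w\le n.
\end{equation}
Call $(n,n')$ a \textit{test pair} if $11\le n<n'<121$ are primes in $A$ not represented by $\f{u,v}$.
Then \eqref{eqtest} holds for $n$, since $p=n$ would give $121\le p^2w\le n'$.

\noindent(i) $3\mid uv$.
Then $p\ge5$, and $\f{u,v}$ omits a nonzero class modulo 3.
The pairs
$$
(73,97),\ (29,53),\ (31,79),\ (11,59),\ (13,37),\ (17,41),\ (19,43),\ (23,47)
$$
cover the reduced classes modulo 24, so each element of $A$ provides a test pair.
Hence $p^2w\le73$ and $w\le2$.
If $w=2$, then $|A|\ge2$, and we get $50\le31$.
If $w=1$, then $u=1$, and $(17,41)$ gives $25\le17$.

\noindent(ii) $3\nmid uv$, and 5 or 7 divides $uv$.
If $u=1$, then $v\in\{5,10,40\}$, and $(17,73)$ gives $g=\f{1,5,9}$, which is stable.
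Otherwise $\f{u,v}$ is $\f{2,5}$ or $\f{5,8}$ with $w\ge6$, or it is $\f{4,7}$ with $w=3$.
The pairs $(29,61)$ and $(19,31)$, respectively, exclude these cases.

From now on $u$ and $v$ are powers of 2.
If $f$ has no coefficient 1, then $w=3$, which is excluded by $(11,19)$.
So $u=1$, and $(17,41)$ excludes $v=64$.

\noindent(iii) $v\in\{2,8,32\}$.
Then $p\ge5$, so the pairs $(13,29)$ and $(23,31)$ show that $5,7\notin A$.
Thus either $8\mid w$, or $w\equiv2\Mod8$ and $8\mid v$.
The pair $(11,19)$ excludes the second case.
In the first, \eqref{eqtest} fails for $n=161$ if $p=5$, and for one of $n=161,377$ if $p\ge7$.

\noindent(iv) $v\in\{1,4,16\}$.
Then $p\equiv3\Mod4$.
If $w\equiv2,3\Mod4$, one of $(11,19)$ and $(23,31)$ is a test pair; so $p^2w=18$, and $g$ misses 11.
Hence $w\equiv0,1\Mod4$.
Suppose $p\ge7$.
If $3\nmid w$, then \eqref{eqtest} fails for $n=33$ or $57$.
If $3\mid w$, then $w\ge12$, and it fails for $n=209$ or $713$.
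Therefore $p=3$.

Let $v\in\{1,4\}$.
Unless $w=21$, the integer 77 gives $w\le8$.
Now $g$ misses 133 for $w=5,21$ and misses 589 for $w=8$, which leaves $w=1,4$.
Let $v=16$.
As 5 is not represented, $5\notin A$ and $8\mid w$.
Then 161 gives $w\in\{8,16\}$, and $\f{1,16,144}$ misses 473.
\end{proof}

\begin{lem}\label{lem02}
If $r\ge2$, then $g$ is in the second row of Table \ref{tablesquare}.
\end{lem}

\begin{proof}
Lemma \ref{lemkey} shows that $p^r=9$, so $g=\f{u,9v,9w}$.
By Lemma \ref{lem00}, the form $\lambda_3(g)=\f{u,v,w}$ is in Table \ref{tablestable} or in the first row of Table \ref{tablesquare}.
Hence $e\in\{1,5,7\}$ in \eqref{eqkey}, which reads $4u^*<9\kappa(e)$.
So $e=1$ and $u\in\{1,2,4\}$.
Let $v\le w$.

If $u=4$, then $A$ contains 1 or 3, and $g$ misses 1 or 19.
If $u=2$, then 23 is not represented, so $7\notin A$ and therefore $3\in A$.
Now 11 gives $v=1$, and $w\in\{2,8,10,16,24,32\}$ because $7\notin A$.
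The form misses 5 if $w=2$ and misses 35 otherwise.

Let $u=v=1$.
Then 133 is eligible, also for $w=21$, and gives $w\le14$.
The form misses 7 for $w=2,3,5,6$, misses 589 for $w=8$, and misses 19 for $w=9$.
This leaves $w=1,4,12$.

Finally let $u=1<v$.
As 13 is not represented, $5\notin A$.
So $v$ and $w$ are even, and $7\nmid vw$ by the tables.
As 7 is not represented, $7\notin A$, and the tables show that $v\in\{2,8,16\}$ and $8\mid w$.
Since $g$ represents 73 and 217, the form $\f{v,w}$ represents 8 and 24.
Thus $v\in\{2,8\}$ and $w\in\{16,24\}$.
For $w=24$, $g$ misses 145.
For $w=16$ it misses 2041, because the positive integers $(2041-x^2)/72$ are $28,26,21,15,5$, and $\f{1,2}$ represents none of them.
\end{proof}

\begin{lem}\label{lem01}
If $r=1$ and $s\ge2$, then $g$ is in the last three rows of Table \ref{tablesquare}.
\end{lem}

\begin{proof}
The form $g$ is the member $g_s$ of a chain
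$$
g_0=\f{u,pw,v},\quad g_1=\f{w,pu,pv},\quad g_2=\f{u,pw,p^2v},\quad g_3=\f{w,pu,p^3v},\ \dots
$$
in which $p\nmid uvw$ and $\lambda_p(g_j)=g_{j-1}$.
All of $g_0,\dots,g_s$ are odd-regular, and $g_0$ is in Table \ref{tablestable}.
Allowing both orders of $u$ and $v$, that table provides 50 chains for $p=3$, 23 for $p=5$ and 5 for $p=7$.
For each chain, Table \ref{tablemiss} lists the first $g_j$ with $j\ge2$ that is not in Table \ref{tablesquare}, together with an integer that it misses.
Hence $s<j$.
\end{proof}

\begin{table}[ht]
\caption{The ends of the chains, each preceded by an integer it misses. Here $a$ runs over $\{2,8\}$ and $c$ over $\{6,24\}$.}\label{tablemiss}
\begin{tabular}{|c|c|R{10.3cm}|}
\hline
$p$&$j$&\\
\hline
3&2&
\textbf{1}:~the nine forms $\f{u,3w,9}$ with $u=4,10,16$;\quad
\textbf{5}:~$\f{8,3,18}$;\quad
\textbf{13}:~$\f{1,c,36}$, $\f{1,21,36}$;\quad
\textbf{29}:~$\f{a,c,45}$;\quad
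\textbf{53}:~$\f{5,c,9a}$;\quad
\textbf{55}:~$\f{4,3,63}$;\quad
\textbf{79}:~$\f{7,3,36}$;\quad
\textbf{85}:~$\f{1,3,90}$;\quad
\textbf{391}:~$\f{1,6,144}$\\
\hline
3&3&
\textbf{7}:~$\f{4,15,27}$;\quad
\textbf{11}:~$\f{a,c,27}$;\quad
\textbf{13}:~$\f{1,6,27}$, $\f{1,6,54}$, $\f{7,3,27}$;\quad
\textbf{17}:~$\f{2,3,27}$, $\f{a,3,54}$;\quad
\textbf{23}:~$\f{8,3,27}$;\quad
\textbf{55}:~$\f{4,3,108}$;\quad
\textbf{85}:~$\f{1,3,27}$, $\f{1,3,108}$, $\f{1,12,108}$;\quad
\textbf{115}:~$\f{4,3,135}$, $\f{16,3,432}$;\quad
\textbf{299}:~$\f{8,3,432}$;\quad
\textbf{437}:~$\f{2,3,216}$;\quad
\textbf{697}:~$\f{1,c,216}$\\
\hline
3&4&
\textbf{85}:~$\f{1,3,162}$;\quad
\textbf{265}:~$\f{1,12,81}$;\quad
\textbf{481}:~$\f{1,24,648}$\\
\hline
5&2&
\textbf{1}:~$\f{4,5,25}$;\quad
\textbf{3}:~$\f{2,5,25}$, $\f{2,10,25}$;\quad
\textbf{7}:~$\f{3,10,25}$;\quad
\textbf{11}:~$\f{1,5,50}$;\quad
\textbf{13}:~$\f{12,5,25}$;\quad
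\textbf{17}:~$\f{8,5,25}$, $\f{8,40,25}$;\quad
\textbf{19}:~$\f{6,5,25a}$;\quad
\textbf{29}:~$\f{1,10,50}$, $\f{1,10,75}$;\quad
\textbf{61}:~$\f{24,5,25a}$;\quad
\textbf{87}:~$\f{2,5,25c}$;\quad
\textbf{129}:~$\f{1,40,200}$;\quad
\textbf{209}:~$\f{1,5,300}$;\quad
\textbf{213}:~$\f{8,5,25c}$;\quad
\textbf{629}:~$\f{1,5,200}$\\
\hline
5&3&
\textbf{11}:~$\f{1,5,125}$;\quad
\textbf{209}:~$\f{1,5,500}$\\
\hline
7&2&
\textbf{1}:~$\f{4,21,49}$;\quad
\textbf{29}:~$\f{1,21,49}$, $\f{1,21,196}$;\quad
\textbf{39}:~$\f{4,7,147}$;\quad
\textbf{47}:~$\f{3,7,196}$\\
\hline
\end{tabular}
\end{table}

\begin{rmk}
Each integer in Table \ref{tablemiss} is less than four times the last coefficient, so at most two integers have to be tested against a binary form.
For the largest one, these are $697=17\cdot41$ and $697-216=13\cdot37$.
Neither is represented by $\f{1,6}$, since $-6$ is a nonsquare modulo 17 and modulo 13.
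\end{rmk}

\begin{thm}\label{thmmain}
Every odd-regular form is a form of Table \ref{tablestable} or \ref{tablesquare}, or a flip of one.
Consequently the number of odd-regular forms is at most $147$.
\end{thm}

\begin{proof}
Let $g$ be odd-regular.
After applying $\lambda_q$ at each prime of type $(0,1,1)$, which undoes a flip, we may assume that there is no such prime.
If $g$ is stable, it is in Table \ref{tablestable}.
If $g$ is not $p$-stable, let $g^{(p)}$ be the result of descending at all other primes until it is stable there.
By Lemmas \ref{lem00}--\ref{lem01}, $g^{(p)}$ is in Table \ref{tablesquare}, and so $p\in\{3,5\}$.

The two primes cannot both occur.
Otherwise $g^{(3)}$ would descend to the same stable form as $g^{(5)}$, namely $\f{1,1,5}$ or $\f{1,4,5}$, and no entry with $p=3$ does so.
Hence $g=g^{(p)}$.

In Table \ref{tablestable} there are 18, 26 and 9 forms for which $abc$ has 0, 1 and 2 odd prime factors, respectively.
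In Table \ref{tablesquare} only $\f{1,12,45}$, $\f{5,12,9}$ and $\f{1,21,9}$ have a flip, one each.
All the resulting forms are distinct, since the flipped primes are exactly those of type $(0,1,1)$.
The total is $18+2\cdot26+4\cdot9+38+3=147$.
\end{proof}

Two more forms need a separate proof of odd-regularity.

\begin{prop}\label{prop3427}
The form $\f{4,3,27}$ is odd-regular.
\end{prop}

\begin{proof}
Its transform under $\lambda_3$ is the regular form $\f{1,12,9}$.
By Lemma \ref{lemdescent}, it suffices to represent an eligible $n$ prime to 3.
Since $\f{4,3,3}$ is regular, $n=x^2+3y^2+3z^2$ with $x,y$ even and $z$ odd.
Turn $(x,y)$ so that $3\mid y$.
If $x$ has become odd, turn $(x,z)$ to make it even again.
\end{proof}

\begin{prop}\label{prop2372}
The form $\f{2,3,72}$ is odd-regular.
\end{prop}

\begin{proof}
Suppose that it misses $n$.
Then $n\equiv3,5\Mod8$.
Since $\f{2,3,18}$ is regular, $n=2x^2+3c^2+18z^2$.
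Here $c$ and $z$ are odd, so $x$ is even.
Also $3\nmid x$, since otherwise we could exchange $z$ and $x/3$.
With $a=x+3z$ and $b=x-3z$ we obtain, after changes of sign,
\begin{equation}\label{eqabc}
n=a^2+b^2+3c^2,\qquad a\equiv b\equiv c\equiv1\Mod4,\qquad3\nmid ab.
\end{equation}
No solution of $n=a^2+b^2+3c^2$ has $a\equiv\pm b\Mod{12}$, because
$$
a^2+b^2=2\Bigl(\frac{a\pm b}2\Bigr)^2+72\Bigl(\frac{a\mp b}{12}\Bigr)^2.
$$
So every solution of \eqref{eqabc} has $a\equiv-b\Mod3$, and in particular $a\ne b$.

Choose a solution for which the $2$-adic valuation $k\ge2$ of $\gcd(a-c,b-c)$ is least.
By symmetry, assume that $a-c$ has valuation $k$.
Put $\delta=(a-c)/2$ and $(a',c')=(c-\delta,c+\delta)$.
Then $a'^2+3c'^2=a^2+3c^2$ and $a'\equiv a\Mod3$.
If $k=2$, then $a'\equiv-b\Mod{12}$, which is impossible.
If $k>2$, then $(a',b,c')$ satisfies \eqref{eqabc} and $b-c'$ has valuation $k-1$, contrary to the choice of $k$.
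\end{proof}

\begin{thm}\label{thmregular}
Of the $147$ forms in Theorem \ref{thmmain}, all are odd-regular except possibly the six marked with $\dag$.
\end{thm}

\begin{proof}
Those six forms have no flips.
By Theorem \ref{thmJP}, it remains to treat the forms marked $*$ and their flips.
The form $\f{1,1,36}$ has the same eligible integers as the regular form $\f{1,4,36}$ and represents all of its values.
The other forms marked $*$ are covered by Theorem \ref{thmstable} and Propositions \ref{propparity}, \ref{prop3427} and \ref{prop2372}.

Flips at primes of $T$ preserve odd-regularity.
Only five forms marked $*$ can be flipped at a prime outside $T$, each at one such prime: $\f{1,2,24}$, $\f{1,6,8}$ and $\f{1,5,12}$ at 3, $\f{1,4,5}$ at 5, and $\f{3,4,7}$ at 7.
The resulting forms are
\begin{gather*}
\f{3,6,8}=\lambda_3(\f{1,24,18}),\qquad\f{2,3,24}=\lambda_3(\f{1,6,72}),\\
\f{3,4,15},\qquad\f{1,5,20},\qquad\f{1,21,28}.
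\end{gather*}
They are odd-regular by Lemma \ref{lemdescent} and Propositions \ref{propparity}--\ref{prop12128}, and any further flip of them is at a prime of $T$.
\end{proof}

\begin{rmk}
The forms marked $\dag$ are the six left undecided in \cite{K}.
We do not decide them here.
\end{rmk}

\end{document}
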